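\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{conj}[mainthm]{Conjecture}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\operatorname{Z}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
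\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Harada's conjecture and abelian defect groups]{Harada's conjecture, Brauer characters\\ and abelian defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harada conjectured in 1981 that a set $J$ of irreducible characters of a finite group is a union of $p$-blocks as soon as $\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $p$-singular elements. We prove this for all $2$-blocks with abelian defect groups. The proof moves the conjecture upwards through normal subgroups, adapting the Clifford theory that Feng and Sp\"ath developed for unitriangular basic sets. For an arbitrary prime we also prove the conjecture for every block that has a major subsection with a single Brauer character. This covers the blocks with abelian defect groups and abelian inertial quotient, and all blocks of finite reductive groups for non-defining primes larger than the order of the Weyl group.
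\end{abstract}

\section{Introduction}

The partition of the irreducible characters of a finite group $G$ into $p$-blocks can be read off from the orthogonality relations. By a theorem of Osima, $J\subseteq\Irr(G)$ is a union of blocks if and only if $\sum_{\chi\in J}\chi(x)\chi(y)=0$ for all $p$-regular $x$ and all $p$-singular $y$. Harada \cite{Ha81} predicted that it is enough to test $x=1$. Let us put
$$\rho_J:=\sum_{\chi\in J}\chi(1)\chi$$
and call $J$ a \emph{Harada set} if $\rho_J$ vanishes on all $p$-singular elements of $G$. The intersection of a Harada set with a block is again a Harada set, so the prediction concerns one block at a time.

\begin{conj}[Harada 1981]\label{conjH}
Let $B$ be a $p$-block of a finite group. The only Harada sets contained in $\Irr(B)$ are $\emptyset$ and $\Irr(B)$.
\end{conj}

This should not be confused with Harada's second conjecture, on products of class sizes and character degrees. Conjecture~\ref{conjH} was proved by Harada for blocks with cyclic defect groups, and by Kiyota--Okuyama \cite{KO81} for $p$-solvable groups. Ikeda \cite{Ik94} related it to basic sets. More recently Ardito \cite[\S6]{Ar21} treated the defect group $(C_2)^5$ by a machine calculation based on his list of Morita equivalence classes. Our main result settles the abelian case for the prime $2$, with no bound on the order or the rank.

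\begin{mainthm}\label{thmA}
Conjecture~\ref{conjH} holds for every $2$-block with abelian defect groups.
\end{mainthm}

The $2$-blocks of quasi-simple groups with abelian defect groups were described by Eaton--Kessar--K\"ulshammer--Sambale \cite{EKKS14}. The difficulty lies in passing to arbitrary groups. A Morita equivalence changes the degrees that occur in $\rho_J$, and the restriction of $\rho_J$ to a normal subgroup is only a weighted sum of characters, with fractional weights.

Feng and Sp\"ath \cite[\S3]{FS23} showed that a stable unitriangular basic set of a normal subgroup, whose members extend to their stabilizers, yields such a basic set for the whole group when the quotient is abelian. We use their mechanism of extending and inducing a stable set of characters, but what we transport are the linear relations between the characters on $p$-regular elements. This gives a going-up theorem over liftable Brauer characters (Theorem~\ref{up1}). A second going-up theorem deals with central products whose factors are permuted by a group of odd order (Theorem~\ref{up2}). It removes the fractional weights by a colouring argument in the spirit of Gluck's theorem on regular sets \cite{Gl83}. Theorem~\ref{thmA} follows from these two statements and from \cite{EKKS14,KM13,MNS18}, and so depends on the classification of finite simple groups.

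Our second result holds for all primes and does not use the classification.

\begin{mainthm}\label{thmB}
Let $B$ be a $p$-block with a major subsection $(u,b)$ such that $|\IBr(b)|=1$. Then Conjecture~\ref{conjH} holds for $B$.
\end{mainthm}

\begin{maincor}\label{corC}
Conjecture~\ref{conjH} holds in the following cases.
\begin{enumerate}[\rm(i)]
\item $B$ has an abelian defect group $D$, and its inertial quotient $E$ has a regular orbit on $D$. This is so if $E$ is abelian or $|E|\le p$.
\item $B$ is any $p$-block of a finite reductive group of characteristic $\ne p$ with Weyl group $W$, and $p>|W|$.
\end{enumerate}
\end{maincor}

We do not prove Conjecture~\ref{conjH} for arbitrary blocks; see Remark~\ref{limits}.

In \S\ref{sec2} we express Harada sets through Brauer characters and collect the Clifford theory that we need. The two going-up theorems occupy \S\ref{sec3} and \S\ref{sec4}, and they are applied in \S\ref{sec5} to obtain Theorem~\ref{thmA}. Theorem~\ref{thmB} and Corollary~\ref{corC} are proved in \S\ref{sec6}.

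\section{Preliminaries}\label{sec2}

\subsection{Notation}
Our reference for blocks and Brauer characters is \cite{Na98}. We fix a $p$-modular system $(\K,\cO,k)$ with $k$ algebraically closed and $\K$ large enough for all groups that occur. A block is identified with its idempotent. We write $\chi^0$ for the restriction of a character $\chi$ to the $p$-regular elements, $\Phi_\phi$ for the projective indecomposable character of $\phi\in\IBr(G)$, and $e_\chi\in\K G$ for the central idempotent of $\chi\in\Irr(G)$. We put $e_J=\sum_{\chi\in J}e_\chi$. For $N\unlhd G$ the algebra $\K G$ is graded by $G/N$, and the words \emph{degree} and \emph{component} of an element refer to this grading. A block of $G$ is \emph{quasi-primitive} if all blocks of normal subgroups that it covers are $G$-stable.

\subsection{Harada sets}
The following reformulation goes back to \cite{KO81}.

\begin{lem}\label{basic}
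A set $J\subseteq\Irr(G)$ is a Harada set if and only if there is an additive map $m_J:\Z\IBr(G)\to\mathbb C$ with
$$m_J(\chi^0)=\chi(1)\ \text{ for }\chi\in J,\qquad m_J(\chi^0)=0\ \text{ for }\chi\notin J.$$
In that case $\rho_J=\sum_\phi m_J(\phi)\Phi_\phi$. Let $J\subseteq\Irr(B)$ be a Harada set, where $B$ has defect $d$ and $|G|_p=p^a$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $\Irr(B)\setminus J$ is a Harada set.
\item If $\sum_\chi a_\chi\chi^0=0$, then $\sum_{\chi\in J}a_\chi\chi(1)=0$.
\item $m_J(\phi)\in p^{a-d}\Z$ for all $\phi$, and $p^{2a-d}$ divides $\sum_{\chi\in J}\chi(1)^2$.
\item Suppose that each $\phi\in\IBr(B)$ is an integral combination of the $\chi^0$ with $\chi$ in some set that is contained in $J$ or disjoint from $J$. Then $J=\emptyset$ or $J=\Irr(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Phi_\phi$ form a basis of the class functions that vanish on $p$-singular elements, and $\chi$ has multiplicity $\sum_\phi d_{\chi\phi}m_\phi$ in $\sum_\phi m_\phi\Phi_\phi$. This gives the first assertions, and (i) and (ii) follow. Each $\phi\in\IBr(B)$ is an integral combination of the $\chi^0$ with $\chi\in\Irr(B)$, and $p^{a-d}$ divides these $\chi(1)$. Since $p^a$ divides $\Phi_\phi(1)$, we get (iii).

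In (iv) we have $m_J(\phi)\in\{0,\phi(1)\}$ for all $\phi\in\IBr(B)$. So $m_J(\phi)=\phi(1)$ for every constituent $\phi$ of $\chi^0$ if $\chi\in J$, and $m_J(\phi)=0$ for every constituent if $\chi\notin J$. The claim follows because the decomposition matrix of $B$ is indecomposable.
\end{proof}

\subsection{Extendible characters}\label{ext}
Let $M\unlhd T$ and let $\theta\in\Irr(M)$ be $T$-invariant. We say that $\theta$ is \emph{$p$-extendible} in $T$ if it extends to the preimage of a Sylow $p$-subgroup of $T/M$. Its obstruction class then has $p'$-order. So there is a central extension $\wh T$ of $T/M$ by a cyclic $p'$-group $Y$ such that $\theta$ extends to a character $\wt\theta$ of the fibre product $\wt T=T\times_{T/M}\wh T$. Let $\wt\theta$ lie over $\lambda^{-1}\in\Irr(Y)$. Then $\eta\mapsto\wt\theta\eta$ is a bijection $\Irr(\wh T\mid\lambda)\to\Irr(T\mid\theta)$. Note that $|\wh T:\ZZ(\wh T)|\le|T:M|$.

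Let $\mathfrak X:\wt T\to(\K Me_\theta)^\times$ afford $\wt\theta$, and write $t$ for the image of $\tilde t\in\wt T$ in $T$. The elements $t\,\mathfrak X(\tilde t)^{-1}$ define a $T/M$-graded isomorphism from $\K\wh Te_\lambda$ onto the centralizer of $\K M$ in $\K Te_\theta$. It sends $e_\eta$ to $e_{\wt\theta\eta}$. We denote the image of $\cO\wh Te_\lambda$ by $\cE(\theta)$. The homogeneous components of the centralizer have dimension one. Hence:
\begin{equation}\label{units}
\parbox{0.8\textwidth}{a homogeneous element of this centralizer that has a power in $\cO^\times e_\theta$ generates the corresponding component of $\cE(\theta)$ over $\cO$.}
\end{equation}

\subsection{Stable blocks}
Let $b$ be a $G$-stable block of $N\unlhd G$. Following Dade, $G[b]$ denotes the group of all $g\in G$ that act on $\cO Nb$ as inner automorphisms.

\begin{lem}\label{dade}
Let $e$ be a sum of blocks of $G$ covering $b$. Then $e\in\cO G[b]$, and the component of $e$ in $\cO N$ is a scalar multiple of $b$.
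\end{lem}

\begin{proof}
The first statement is Dade's theorem \cite[\S3]{Da73}; see also \cite[\S3]{Mu13}. As a bimodule over $\cO Nb$, the algebra $\cO Gb$ is the direct sum of the indecomposable bimodules $\cO Nbg$. By the Krull--Schmidt theorem its summand $\cO Ge$ is a free left $\cO Nb$-module. So the character of $\cO Ge$ restricts to a multiple of $\rho_{\Irr(b)}$, which is the second statement.
\end{proof}

\section{Harada sets, lifts and Clifford theory}\label{sec3}

Our first going-up theorem starts from a stable set of lifts of Brauer characters, that is, from a basic set whose decomposition matrix is the identity.

\begin{thm}\label{up1}
Let $N\unlhd G$ and let $B$ be a block of $G$ with defect group $D$. Assume that each $\varphi\in\IBr(N)$ below an element of $\IBr(B)$ has a lift $\theta\in\Irr(N)$ such that
\begin{enumerate}[\rm(i)]
\item $T:=G_\theta$ equals $G_\varphi$, and $\theta$ is $p$-extendible in $T$, and
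\item Conjecture~\ref{conjH} holds for the blocks of $\wh T$ whose defect groups are isomorphic to sections of $D$.
\end{enumerate}
Then Conjecture~\ref{conjH} holds for $B$.
\end{thm}

The next lemma will also be used for subgroups $M$ that are not normal in $G$.

\begin{lem}\label{pull}
Let $M\unlhd T\le G$ and let $\theta\in\Irr(M)$ be $T$-invariant and $p$-extendible in $T$. Let $c$ be a block of $\wh T$ over $\lambda$ such that $\Gamma(\eta):=\Ind_T^G(\wt\theta\eta)$ is irreducible for all $\eta\in\Irr(c)$.
\begin{enumerate}[\rm(i)]
\item $\Gamma(\Irr(c))$ lies in a single block $B$ of $G$.
\item A defect group of $c$ is isomorphic to a section of a defect group $D$ of $B$.
\item If $J\subseteq\Irr(G)$ is a Harada set, so is $\{\eta\in\Irr(c)\mid\Gamma(\eta)\in J\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The additive map $\Gamma^0:\beta\mapsto\Ind_T^G(\wt\theta^0\beta)$ on $\Z\IBr(c)$ sends Brauer characters to Brauer characters, and $\eta^0$ to $\Gamma(\eta)^0$. If $\eta^0$ and $\eta'^{\,0}$ have a common constituent, so do their images. This gives (i). For (iii), apply Lemma~\ref{basic} to the map $(|G:T|\theta(1))^{-1}m_J\circ\Gamma^0$.

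For (ii), let $V$ and $U$ be lattices affording $\wt\theta$ and a character $\eta\in\Irr(c)$ of height zero. The vertices of $U$ are the defect groups of $c$. The indecomposable $\cO T$-lattice $V\otimes U$ is a summand of the restriction of a lattice in $B$. It is therefore relatively $R$-projective, where $R=T\cap D^g$ for some $g\in G$. Now $\End_{\cO M}(V\otimes U)\cong\End_\cO(U)$ as $T/M$-algebras. By Higman's criterion $U$ is projective relative to the preimage of $RM/M$ in $\wh T$. The Sylow $p$-subgroup of this preimage is isomorphic to $RM/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{up1}]
Let $J\subseteq\Irr(B)$ be a Harada set and let $\phi\in\IBr(B)$ lie over $\varphi=\theta^0$. As $T=G_\varphi$, Clifford theory for Brauer characters gives $\phi=\Gamma^0(\beta)$ for some $\beta\in\IBr(\wh T\mid\lambda)$. Let $c$ be the block of $\beta$. By Lemma~\ref{pull} and assumption (ii), the set $\Gamma(\Irr(c))\subseteq\Irr(B)$ is contained in $J$ or disjoint from $J$. Since $\beta$ is an integral combination of the $\eta^0$ with $\eta\in\Irr(c)$, the same combination of the $\Gamma(\eta)^0$ equals $\phi$. Now apply Lemma~\ref{basic}(iv).
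\end{proof}

\section{Central products and permutation groups of odd order}\label{sec4}

We work in the following situation.

\begin{hyp}\label{hyp}
Let $N=ZL_1\cdots L_n\unlhd G$, where $Z\le\ZZ(G)$ is a $p'$-group and the $L_i$ are pairwise commuting subgroups with $\ZZ(L_i)\le Z$ that are permuted by $G$. Let $B$ be a quasi-primitive block of $G$ with defect group $D$. Let $b$ and $b_i$ be the blocks of $N$ and $L_i$ below $B$. We identify $\Irr(b)$ with $X_1\times\dots\times X_n$, where $X_i=\Irr(b_i)$, and we put $M_i=Z\prod_{j\ne i}L_j$. Assume the following.
\begin{enumerate}[(a)]
\item The permutation group $H$ induced by $G$ on $\Omega=\{1,\dots,n\}$ has odd order.
\item $\N_G(L_i)$ has at least four orbits on $X_i$, and no orbit sum vanishes on all $p$-singular elements of $L_i$.
\item Let $\theta$ be an irreducible character of $N$ or of $M_i$ below $B$, and let $T$ be its stabilizer in $G$ or in $\N_G(L_i)$, respectively. Then $\theta$ is $p$-extendible in $T$, and Conjecture~\ref{conjH} holds for the blocks of $\wh T$ whose defect groups are isomorphic to sections of $D$.
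\end{enumerate}
\end{hyp}

\begin{thm}\label{up2}
Under Hypothesis~\ref{hyp}, Conjecture~\ref{conjH} holds for $B$.
\end{thm}

The proof needs many characters of $N$ whose stabilizers fix a given factor. We find them through colourings of $\Omega$.

\begin{defn}
Let a group $H$ act on a finite set $\Omega$ and let $i\in\Omega$. A colouring of $\Omega\setminus\{i\}$ is \emph{$i$-rigid} if every $h\in H$ that preserves some extension of it to $\Omega$ fixes $i$.
\end{defn}

\begin{lem}\label{prim}
Let $P$ be a primitive group of odd order and degree $m>1$. For a subgroup $S\le P$ of prime order with $c$ orbits, put $e(S)=m-1-c$. Then
$$\sum_S2^{-e(S)}<1\qquad\text{and}\qquad m\sum_S4^{-e(S)}<1.$$
\end{lem}

\begin{proof}
As $P$ is solvable, $m=r^t$ for an odd prime $r$, and $P=\F_r^t\rtimes P_0$ with $P_0\le\GL_t(r)$ irreducible. The degree $9$ does not occur. For $m=3$ and $m=5$ there is one subgroup $S$, with $e(S)=1$ and $e(S)=3$ respectively. For $m=7$ there is one with $e(S)=5$, and there are at most seven with $e(S)=3$. In these cases both inequalities are immediate.

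Let $m\ge11$. A non-trivial element fixes at most $m/r$ points, so $e(S)\ge e_0:=\frac23(m-m/r)-1$. There are fewer than $|P|/2$ subgroups $S$, and $m\le2^{e_0}$. So it suffices to show that $|P|\le2^{e_0+1}$. For prime $m$ this follows from $|P|\le m(m-1)/2$. For $m=25$ we have $|P_0|\le15$. For $m=27$ the order of $P_0$ divides $3^3\cdot13$ and $\mathrm O_3(P_0)=1$, so $|P_0|\le39$. For $m\ge49$ we use $|P|\le m^{t+1}\le2^{4m/9}$.
\end{proof}

\begin{lem}\label{colour}
Let $H$ be a permutation group of odd order on $\Omega$.
\begin{enumerate}[\rm(i)]
\item Let $\Sigma$ be a non-empty set of colourings of $\Omega\setminus\{i\}$. Assume that for all $\gamma\in\Sigma$ and $j\ne i$ some member of $\Sigma$ differs from $\gamma$ exactly at $j$. Then $\Sigma$ contains an $i$-rigid colouring.
\item There is a colouring of $\Omega$ with at most four colours whose restriction to $\Omega\setminus\{i\}$ is $i$-rigid for every $i\in\Omega$.
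\end{enumerate}
\end{lem}

\begin{proof}
We can treat each orbit separately, so let $H$ be transitive. Choose a maximal chain $\{i\}=\Delta_0\subset\dots\subset\Delta_t=\Omega$ of sets of imprimitivity. The stabilizer of $\Delta_s$ induces a primitive group $P_s$ of odd order on the $m_s$ translates of $\Delta_{s-1}$ in $\Delta_s$. The \emph{content} of a coloured set is its multiset of colours.

Call a colouring \emph{good at level $s$ for $i$} if there is no subgroup $S\le P_s$ of prime order for which the content is constant on each $S$-orbit of translates, the translate $\Delta_{s-1}$ being disregarded. This only depends on the colours in $\Delta_s\setminus\Delta_{s-1}$. For each $S$, being constant in this sense means that at least $e(S)$ translates repeat the content of an earlier translate in their orbit. A colouring that is good at all levels is $i$-rigid, since an element preserving an extension of it must stabilize $\Delta_{t-1},\Delta_{t-2},\dots,\Delta_0$ in turn.

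(i) Fix a level $s$ and a member of $\Sigma$. Run through the translates other than $\Delta_{s-1}$ and pick a point $j$ in each. With probability $1/2$, replace the current colouring by a member of $\Sigma$ that differs from it exactly at $j$. Such a replacement alters the content of that translate and of no other. So, given the previous choices, each translate receives a prescribed content with probability at most $1/2$. The outcome fails to be good at level $s$ with probability at most $\sum_S2^{-e(S)}<1$. The other levels are not affected, so we can treat the levels one after another.

(ii) We show by induction on $s$ that $\Delta_s$ has four colourings with different contents that are good at all levels $\le s$ for all points of $\Delta_s$. This is clear for $s=0$. Transport the four colourings of $\Delta_{s-1}$ to its translates, and choose one of them at random on each translate. The result fails to be good at level $s$ for some point with probability at most $m_s\sum_S4^{-e(S)}<1$. So a suitable colouring exists, and it remains suitable when the four colours are permuted. The stabilizer of its content in $\mathfrak S_4$ is intransitive, because $|\Delta_s|$ is odd. Hence this stabilizer has index at least $4$, and we obtain four different contents.
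\end{proof}

\begin{proof}[Proof of Theorem~\ref{up2}]
Let $J\subseteq\Irr(B)$ be a Harada set. Write the component of $e_J$ in $\K N$ as $\sum_{x\in\Irr(b)}w(x)e_x$. Equivalently,
\begin{equation}\label{res}
\Res^G_N\rho_J=|G:N|\sum_{x\in\Irr(b)}w(x)\,x(1)\,x.
\end{equation}
Thus $w(x)\ge0$, with equality if and only if no member of $J$ lies over $x$. We take as colours the $G$-orbits on $\bigsqcup_iX_i$. Each $x\in\Irr(b)$ then defines a colouring of $\Omega$, which is preserved by $G_x$. Let $G[b_i]$ denote the group of elements of $\N_G(L_i)$ that act on $\cO L_ib_i$ as inner automorphisms.

\medskip\noindent\emph{Step 1. Let $y\in\prod_{j\ne i}X_j$ have an $i$-rigid colouring, and let $x=(\chi,y)$ with $\chi\in X_i$. Then $w(x)$ does not depend on $\chi$, and $e_Je_x\in\K G[b_i]$.}

View $y$ as a character of $M_i$ and let $T=\N_G(L_i)_y$. By rigidity $G_x\le T$ for all $\chi$. So the irreducible characters of $T$ over these $x$ induce irreducibly to $G$. Let $J'$ be the set of those that induce into $J$. The Clifford correspondence gives $e_Je_x=e_{J'}e_x$. By Lemma~\ref{pull} and (c), the idempotent $e_{J'}$ is a sum of blocks of $\cE(y)\cong\cO\wh Te_\lambda$.

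By \eqref{units}, the part of $\cE(y)$ with degrees in $N/M_i$ is $\cO L_ie_y$. It has the block $\cO L_ib_ie_y\cong\cO L_ib_i$, and a homogeneous unit of degree $tM_i$ acts on this block as $t$ does. Apply Lemma~\ref{dade} to the preimage of $N/M_i$ in $\wh T$. It shows that $e_{J'}\in\K G[b_i]$, and that the component of $e_{J'}$ in $\K N$ is a scalar multiple of $b_ie_y$. Both claims follow.

\medskip\noindent\emph{Step 2. For a colouring $\gamma$, let $\overline w(\gamma)$ be the average of $w(x)$ over the $x$ with colouring $\gamma$. Then $\overline w$ is constant.}

An element $g_1\cdots g_n$ with $g_j\in L_j$ is $p$-singular as soon as one $g_j$ is. So \eqref{res} shows that, if all coordinates of $x$ except $x_j$ are fixed, then $\sum_{x_j\in X_j}w(x)x_j(1)x_j$ vanishes on the $p$-singular elements of $L_j$. This property is preserved by averaging over the groups $\N_G(L_1),\dots,\N_G(L_n)$, acting separately on the coordinates. So it holds for $\overline w$.

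Fix $i$ and two colours $\alpha,\alpha'$ of $X_i$. Let $\Sigma$ be the support of the function $\gamma\mapsto\overline w(\alpha,\gamma)-\overline w(\alpha',\gamma)$ on the colourings of $\Omega\setminus\{i\}$. This function has the same vanishing property in each coordinate $j\ne i$. By (b), it cannot have exactly one non-zero value when the colour at $j$ varies and the other colours are fixed. If $\Sigma\ne\emptyset$, then Lemma~\ref{colour}(i) yields an $i$-rigid colouring in $\Sigma$, against Step 1. So $\Sigma=\emptyset$, and $\overline w$ is constant.

\medskip\noindent\emph{Step 3. Conclusion.}

By (b) and Lemma~\ref{colour}(ii), there is $x\in\Irr(b)$ whose colouring $\gamma$ restricts to an $i$-rigid colouring for every $i$. By Step 1 we have $e_Je_x\in\K G_0$, where $G_0=\bigcap_iG[b_i]$. This is a normal subgroup of $G$ that acts on $A:=\cO Nb\cong\bigotimes_i\cO L_ib_i$ by inner automorphisms. Hence the centralizer of $A$ in $\cO G_0b$ has the form
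$$\cC=\bigoplus_{h\in G_0/N}\ZZ(A)u_h$$
with homogeneous units $u_h$, and $\cO G_0b=A\cC$. By \eqref{units}, the part of $\cE(x)$ with degrees in $G_0/N$ is $\cC e_x\cong\cC/I\cC$, where $I$ is the kernel of $\ZZ(A)\to\cO e_x$.

By Lemma~\ref{pull} and (c), the idempotent $e_Je_x$ is a sum of blocks of $\cE(x)$. So it is a central idempotent of $\cC e_x$. The ring $\ZZ(A)$ is complete, local and central in $\cC$. Therefore $e_Je_x$ lifts to an idempotent $e\in\cC$, and $e$ is central by Nakayama's lemma. Thus $e$ is a sum of blocks of $G_0$. As $B$ covers only one block of $G_0$, we have $Be\in\{0,B\}$. It follows that $e_Je_x=Bee_x\in\{0,Be_x\}$.

Replacing $J$ by $\Irr(B)\setminus J$ if necessary, we may assume that $w(x)=0$. Any other character with colouring $\gamma$ is reached from $x$ by changing one coordinate at a time within its colour. So $\overline w(\gamma)=0$ by Step 1, and $\overline w=0$ by Step 2. Since $w\ge0$ we get $w=0$, that is, $J=\emptyset$.
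\end{proof}

\section{The $2$-blocks with abelian defect groups}\label{sec5}

In this section $p=2$. By Kessar--Malle \cite{KM13}, all irreducible characters in a block with abelian defect groups have height zero. We need two further results on quasi-simple groups.

\begin{thm}[{\cite[Thm.~2.1]{MNS18}}]\label{MNS}
Let $L$ be quasi-simple with centre of odd order, and let $b$ be a $2$-block of $L$ such that $\IBr(b)$ consists of $\Aut(L)$-conjugates of $\varphi$. Then $\varphi$ has a lift $\chi\in\Irr(L)$ with the same stabilizer $I$ in $\Aut(L)$. For a Sylow $2$-subgroup $S$ of $I$, the character $\chi$ has an extension to $L\rtimes S$ whose kernel contains all $2$-elements of $\C_{L\rtimes S}(L)$.
\end{thm}

\begin{thm}\label{EKKS}
Let $L$ be quasi-simple with centre of odd order, and let $b$ be a $2$-block of $L$ with abelian defect groups. Assume that $\IBr(b)$ is not contained in one $\Aut(L)$-orbit. Then one of the following holds.
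\begin{enumerate}[\rm(A)]
\item $L=\SL_2(2^f)$ with $f\ge2$, and $b$ is principal.
\item $b$ has defect group $(C_2)^3$, and it is the principal block of $J_1$ or of ${}^2G_2(q)$ with $q\ge27$, or a non-principal block of $Co_3$.
\item $\cO Lb$ is Morita equivalent to $\cO Q\otimes\Lambda$, where $Q$ is an abelian $2$-group and $\Lambda$ is $\cO\mathfrak A_4$ or the principal block of $\cO\mathfrak A_5$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Thm.~6.1]{EKKS14}, either (A) or (B) holds, or $b$ is covered by a nilpotent block, or $b$ is Morita equivalent to the tensor product of some $\cO Q$ with a block with Klein four defect group. If $b$ is covered by a nilpotent block, then $\IBr(b)$ is a single orbit. By \cite{Li94}, a block with Klein four defect group and more than one Brauer character is Morita equivalent to one of the two algebras $\Lambda$.
\end{proof}

We first deal with the extensions of the groups in (A). Let $q=2^f$ and $L=\SL_2(q)$. The principal block of $L$ consists of the set $X$ of all $q$ irreducible characters other than the Steinberg character. For $\chi\in X$ and an involution $u$, the pair $(\chi(1),\chi(u))$ is $(1,1)$, $(q+1,1)$ or $(q-1,-1)$. The semisimple classes of $L$ are indexed by their traces. So by Brauer's permutation lemma, $X$ and $\F_q$ are isomorphic as sets with an action of the cyclic group of field automorphisms.

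\begin{prop}\label{sl2}
Let $G=L\rtimes C$, where $C$ is abelian of odd order and acts on $L=\SL_2(q)$ by field automorphisms. Then Conjecture~\ref{conjH} holds for each block $B$ of $G$ covering the principal block of $L$.
\end{prop}

\begin{proof}
Let $U\cong\F_q$ be the group of upper unitriangular matrices. Extend the character $\psi(t)=(-1)^{\operatorname{Tr}(t)}$ of $U$ to $UC$, trivially on $C$. The generalized character $R=\Ind_{UC}^G(1-\psi)$ vanishes on the $2$-regular elements. Its restriction to $L$ takes the value $q$ at $u$ and the value $0$ on the other classes, so
$$\Res^G_LR=\sum_{\chi\in X}\chi(u)\chi.$$
The $2$-singular elements of $\N_G(U)\cong(U\rtimes\F_q^\times)\rtimes C$ form a trivial intersection set in $G$. So the norm of $R$ can be computed in $\N_G(U)$. There $\psi$ induces irreducibly, while the trivial character induces to the permutation character on $\F_q^\times$. Hence $\langle R,R\rangle$ is the number of $C$-orbits on $\F_q$, which is the number of $C$-orbits on $X$. Since $R$ has a constituent over each orbit $o\subseteq X$, it has exactly one. Thus
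$$R=\sum_o\chi_o(u)\,\xi_o,$$
where $\chi_o\in o$ and $\xi_o\in\Irr(G)$ restricts to the sum of the characters in $o$.

Let $J\subseteq\Irr(B)$ be a Harada set, and let $\mu\in\Irr(C)=\Irr(G/L)$. By Lemma~\ref{basic}(ii) applied to $\mu R$, the sum of the numbers $|o|\chi_o(1)\chi_o(u)$ over the $o$ with $\mu\xi_o\in J$ is zero. We have $\chi_o(1)\chi_o(u)\equiv1\pmod q$ and $\sum_o|o|=q$. So $J$ contains all of the $\mu\xi_o$ or none of them.

Every member of $\Irr(B)$ has the form $\mu\xi_o$, where the restriction of $\mu$ to $\C_C(L)$ is determined by $B$. The group $C/\C_C(L)$ has a regular orbit $o$, and for this orbit $\mu\xi_o$ depends only on that restriction. Hence $J=\emptyset$ or $J=\Irr(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $B$ be a counterexample, with abelian defect group $D$, in a group $G$ for which the pair $(|G:\ZZ(G)|,|G|)$ is lexicographically minimal. Let $J\subset\Irr(B)$ be a proper non-empty Harada set.

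\medskip\noindent\emph{Step 1. $B$ is quasi-primitive, $\mathrm O_2(G)=1$, and $Z:=\ZZ(G)$ equals $\mathrm O_{2'}(G)$.}

If $B$ covers a block with stabilizer $T<G$, then Lemma~\ref{pull} with $M=1$ shows that the Fong--Reynolds correspondent of $B$ in $T$ is a smaller counterexample. If $\mathrm O_2(G)\ne1$, then Theorem~\ref{up1} applies to this subgroup, with $\theta=1$ and $\wh T=G/\mathrm O_2(G)$. So $\mathrm O_2(G)=1$ and $Z\le\mathrm O_{2'}(G)$. If this inclusion is strict, then Theorem~\ref{up1} applies to $\mathrm O_{2'}(G)$, whose characters are all $2$-extendible.

Consequently $N:=F^*(G)=ZL_1\cdots L_n$, where the $L_i$ are the components of $G$ and $n\ge1$. We use the notation $b$, $b_i$, $X_i$, $M_i$ of Hypothesis~\ref{hyp}. The group $D_i=D\cap L_i$ is a defect group of $b_i$.

\medskip\noindent\emph{Step 2. Each $b_i$ is of type {\rm(A)}, {\rm(B)} or {\rm(C)}, and $\IBr(b_i)$ is not a single orbit under automorphisms.}

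Suppose that $\IBr(b_1)$ lies in one $\Aut(L_1)$-orbit. Let $L_1,\dots,L_t$ be the conjugates of $L=L_1$, put $M=ZL_1\cdots L_t$, and take $\varphi$, $\chi$, $I$, $S$ as in Theorem~\ref{MNS}. A Brauer character of $M$ below $B$ is a product of characters $\varphi_j\in\IBr(b_j)$. Each $\varphi_j$ is the image of $\varphi$ under some isomorphism $L\to L_j$. The image of $\chi$ under this isomorphism depends only on $\varphi_j$. The product of these images is therefore a lift $\theta\in\Irr(M)$ with $G_\theta=G_{\theta^0}$.

The chosen isomorphisms give a homomorphism $G_\theta\to I\wr\mathfrak S_t$. After changing them by elements of $I$, we may assume that a Sylow $2$-subgroup $P$ of $G_\theta$ maps into $S\wr\mathfrak S_t$. Let $V$ afford the extension of $\chi$ from Theorem~\ref{MNS}. Then $P$ acts on $V^{\otimes t}$, compatibly with its action on $M$. By the statement on the kernel, an inner automorphism in $S$ acts on $V$ as the $2$-element of $L$ that induces it. So the actions of $M$ and $P$ agree on $M\cap P$, and $\theta$ extends to $MP$. Now Theorem~\ref{up1} and minimality give a contradiction. The claim follows from Theorem~\ref{EKKS}.

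\medskip\noindent\emph{Step 3. $G$ permutes the $L_i$ through a group of odd order, $G/N$ is solvable, and $|G:ND|$ is odd.}

Let $G_1$ be the kernel of the permutation action. Since $D_i\ne1$ for all $i$, we have $D\le\C_G(D)\le G_1$. So a maximal $B$-Brauer pair $(D,e)$ is also a maximal Brauer pair for the stable block of $G_1$ below $B$. By the Frattini argument $G/G_1$ is a quotient of the inertial quotient $\N_G(D,e)/\C_G(D)$, which has odd order. The group $G_1/N$ is solvable by Schreier's conjecture. Finally let $N_2/N_1$ be a chief factor of $G$ above $N$ of even order. The block of $N_1$ below $B$ is stable, so the defect group $D\cap N_2$ of the block covering it supplements $N_1$ in $N_2$. Hence $|G:ND|$ is odd.

\medskip\noindent\emph{Step 4. $\N_G(L_i)$ acts on $X_i$ through a group of odd order. The characters $\theta$ in Hypothesis~\ref{hyp}{\rm(c)} are $2$-extendible.}

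The idempotent $b_j$ is a block of $L_jD$. It has non-zero image under the Brauer homomorphism for $D$, because $Bb_j=B$. Comparing orders, we see that $D$ is a defect group of this block. The subgroup $\C_D(L_j)$ is central in $L_jD$. So $b_j$ is covered by a unique block of $L_jD/\C_D(L_j)$, and this block has the abelian defect group $D/\C_D(L_j)$. All characters in this block and in $b_j$ have height zero, so their degrees have the same $2$-part. Hence every $\chi_j\in X_j$ extends to $L_jD/\C_D(L_j)$. In particular $ND$ acts trivially on $X_j$, and the first claim follows from Step 3.

Let $V_j$ afford such an extension. Letting $D$ act diagonally on $\bigotimes_jV_j$, we extend $(\chi_1,\dots,\chi_n)$ to $ND$. Now fix $i$ and a $D$-stable Sylow $2$-subgroup $P_i$ of $L_i$ containing $D_i$. On $\bigotimes_{j\ne i}V_j$ the group $D_i$ acts trivially. Letting $P_i$ act trivially, we extend $(\chi_j)_{j\ne i}$ from $M_i$ to $M_iP_iD$. Both $ND$ and $M_iP_iD$ have odd index in $G$.

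\medskip\noindent\emph{Step 5. $n=1$.}

Assume $n\ge2$. We check Hypothesis~\ref{hyp}. Part (a) is Step 3, and (c) follows from Step 4 and minimality. By Step 4, an orbit sum on $X_i$ has degree with $2$-part $|L_i:D_i|_2<|L_i|_2$. So it does not vanish on all $2$-singular elements.

It remains to count the orbits. In type (A) the field automorphisms have at least four orbits on $\F_q$ if $f\ge3$, and for $f=2$ the action on $X_i$ is trivial by Step 4. In type (B), the groups $J_1$ and $Co_3$ have no outer automorphisms and $|X_i|=8$. The principal block of ${}^2G_2(q)$ contains characters of degrees $1$, $q^2-q+1$, $q(q^2-q+1)$ and $q^3$, see \cite{Wa66}. In type (C), the group $\N_G(L_i)$ acts on the three elements of $\IBr(b_i)$ through a group of odd order. The action is not transitive by Step 2, so it is trivial. As the characters in $X_i$ have four different restrictions to $2$-regular elements, there are at least four orbits. Now Theorem~\ref{up2} gives a contradiction.

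\medskip
From now on $L=L_1$, so that $N=ZL$ and $G/Z\le\Aut(L)$.

\medskip\noindent\emph{Step 6. $b_1$ is not of type {\rm(A)} or {\rm(B)}.}

In type (A), the group $G/N$ consists of field automorphisms and acts faithfully on $X_1$. So it has odd order by Step 4, and Proposition~\ref{sl2} applies.

In type (B), the outer automorphism group of $L$ has odd order, so $|D|=8$. Then $|\Irr(B)|\le8$ by \cite{La81}. Let $|G|_2=2^a$. The numbers $\chi(1)/2^{a-3}$ with $\chi\in\Irr(B)$ are odd, so their squares are congruent to $1$ modulo $8$. By Lemma~\ref{basic}(iii), $8$ divides $|J|$. This is a contradiction.

\medskip\noindent\emph{Step 7. $b_1$ is not of type {\rm(C)}.}

Let $A=\cO Nb\cong\cO Lb_1$. The Morita equivalence identifies $\ZZ(A)$ with $\cO Q\otimes\ZZ(\Lambda)$, and it labels $\Irr(b)$ by pairs $(\mu,s)\in\Irr(Q)\times\{1,2,3,4\}$. As in Step 5, $G$ fixes the Brauer characters of $b$, and hence it preserves $s$. So $G$ acts on the image $\cO Q$ of $\ZZ(A)$ under the central characters $\omega_{(\mu,1)}$. By Step 4 it acts through a group of odd order.

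The automorphism group of the algebra $\cO Q$ is $\Irr(Q)\rtimes\Aut(Q)$ by the theorem of Roggenkamp--Scott and Weiss, see \cite[\S1]{BKL20}. By the Schur--Zassenhaus theorem a subgroup of odd order is conjugate into $\Aut(Q)$. So $G$ fixes some $(\mu,1)$. The character tables of $\mathfrak A_4$ and $\mathfrak A_5$ show that the four central characters of $\Lambda$ are congruent modulo $4\cO$. Distinct characters of $Q$ are not. Hence $\omega_{(\mu',s)}\equiv\omega_{(\mu,1)}\pmod{4\cO}$ if and only if $\mu'=\mu$. So all four characters $\chi_s:=(\mu,s)$ are $G$-invariant. They are $2$-extendible in $G$ by Step 4.

If $\Lambda=\cO\mathfrak A_4$, then three of the $\chi_s$ lift the three Brauer characters of $b$. Theorem~\ref{up1} then gives a contradiction.

So let $\Lambda$ be the principal block of $\cO\mathfrak A_5$, and put $\varepsilon=\sum_se_{\chi_s}$. The order $A\varepsilon$ is Morita equivalent to $\Lambda$. Its simple modules $S_1,S_2,S_3$ are those of $A$. The Picard group of $\Lambda$ has order $2$ by \cite[Thm.~1.5]{BKL20}. Its generator is induced by $\mathfrak S_5$ and moves two simple modules. Therefore $G$ acts on $A\varepsilon$ by inner automorphisms, and
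$$\cO G\varepsilon\cong A\varepsilon\otimes_{\ZZ(A\varepsilon)}\cC,\qquad\cC=\bigoplus_{h\in G/N}\ZZ(A\varepsilon)u_h,$$
where the $u_h$ are homogeneous units centralizing $A\varepsilon$. By \eqref{units} we have $\cC e_{\chi_s}=\cE(\chi_s)$. These four orders have the same reduction $\overline\cC=k\otimes_{\ZZ(A\varepsilon)}\cC$. Every simple module in $B$ has the form $S_j\otimes W$ for a simple $\overline\cC$-module $W$.

Fix $W$, and let $\phi_j$ be the Brauer character of $S_j\otimes W$. As $G/N$ is solvable, the Fong--Swan theorem lifts $W$ to an $\cE(\chi_s)$-lattice for each $s$. Tensoring this with a lattice for $\chi_s$, we obtain $\xi_s\in\Irr(G)$. With a suitable numbering, the decomposition matrix of $\Lambda$ gives
$$\xi_1^0=\phi_1,\quad\xi_2^0=\phi_1+\phi_2,\quad\xi_3^0=\phi_1+\phi_3,\quad\xi_4^0=\phi_1+\phi_2+\phi_3.$$
Thus $\xi_1^0-\xi_2^0-\xi_3^0+\xi_4^0=0$. The degrees of $\xi_2$ and $\xi_3$ lie strictly between those of $\xi_1$ and $\xi_4$. So no proper non-empty subsum of $\xi_1(1)-\xi_2(1)-\xi_3(1)+\xi_4(1)$ vanishes. By Lemma~\ref{basic}(ii), the set $J$ contains all of the $\xi_s$ or none of them. Each $\phi_j$ is an integral combination of the $\xi_s^0$, so Lemma~\ref{basic}(iv) gives the final contradiction.
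\end{proof}

\section{More results on Harada's conjecture}\label{sec6}

Let $p$ be any prime again. We first show that Harada sets share an integrality property with blocks.

\begin{prop}\label{int}
Let $B$ be a block of $G$ of defect $d$, let $J\subseteq\Irr(B)$ be a Harada set, and let $f$ be a class function on $G$ whose values are algebraic integers. Then
$$p^d\sum_{\chi\in J}|\langle f,\chi\rangle|^2\in\cO.$$
\end{prop}

\begin{proof}
The values of the class function $h(x)=\sum_{g\in G}f(xg)\overline{f(g)}$ are algebraic integers. The generalized orthogonality relations give $\langle h,\chi\rangle=|G|\chi(1)^{-1}|\langle f,\chi\rangle|^2$. Hence
$$|G|\sum_{\chi\in J}|\langle f,\chi\rangle|^2=\langle h,\rho_J\rangle=\sum_\phi m_J(\phi)\langle h,\Phi_\phi\rangle.$$
We have $\langle h,\Phi_\phi\rangle\in\cO$, because $\Phi_\phi(g)/|\C_G(g)|\in\cO$ for all $g\in G$. Now use Lemma~\ref{basic}(iii).
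\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $B$ have defect $d$, let $\IBr(b)=\{\varphi\}$, and let $d_\chi=d^u_{\chi\varphi}$ be the generalized decomposition numbers. They lie in $\Z[\zeta]$ for a root of unity $\zeta$ of $p$-power order. Since the subsection is major, $d_\chi\ne0$ for all $\chi\in\Irr(B)$ by Brauer \cite[(4C)]{Br68}. The only Cartan invariant of $b$ is $p^d$, so $\sum_\chi|d_\chi|^2=p^d$.

Put $f=p^{-d}\sum_{\chi\in\Irr(B)}\overline{d_\chi}\chi$. By the orthogonality relations for generalized decomposition numbers, $f$ vanishes outside the $p$-section of $u$, and $f(uy)=\varphi(y)$ for $p$-regular $y\in\C_G(u)$. Let $J\subseteq\Irr(B)$ be a Harada set. Proposition~\ref{int} gives
$$\tau:=p^{-d}\sum_{\chi\in J}|d_\chi|^2\in\cO.$$
Since $\Z[\zeta]$ has only one prime ideal over $p$, the number $\tau$ is an algebraic integer. If $J$ were proper and non-empty, all Galois conjugates of $\tau$ would lie strictly between $0$ and $1$. So would its norm, which is impossible.
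\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
(i) As in the work on the $k(GV)$-problem, we choose $u\in D$ with $\C_E(u)=1$. The corresponding subsection $(u,b)$ is major. The block $b$ has an abelian defect group and trivial inertial quotient, so it is nilpotent and $|\IBr(b)|=1$ by \cite{BP80}. Thus Theorem~\ref{thmB} applies. An abelian $p'$-group acting faithfully on an abelian $p$-group has a regular orbit. If $|E|\le p$, then $D$ is not the union of the proper subgroups $\C_D(g)$ with $1\ne g\in E$, so again there is a regular orbit.

(ii) A Sylow $p$-subgroup lies in the normalizer of a maximal torus by \cite[II.5.19]{SS70}. As $p\nmid|W|$, it lies in the torus. So $D$ is abelian. The Weyl group controls fusion in the torus, so $E$ is a section of $W$ and $|E|<p$. Now apply (i).
\end{proof}

\begin{rmk}\label{limits}
Lemma~\ref{colour} fails if $H$ contains a transposition, since no colouring is then $i$-rigid for a point $i$ that it moves. For odd $p$, the inertial quotient $C_{p-1}\wr\mathfrak S_2$ has no regular orbit on $C_p\times C_p$, so Corollary~\ref{corC}(i) does not apply to it either. Our methods therefore leave Conjecture~\ref{conjH} open for odd $p$ even for abelian defect groups, for instance for the blocks of weight two of the symmetric groups.
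\end{rmk}

\begin{thebibliography}{EKKS14}
\bibitem[Ar21]{Ar21} C.~G. Ardito, Morita equivalence classes of blocks with elementary abelian defect groups of order 32. \emph{J. Algebra} 573 (2021), 297--335.
\bibitem[BKL20]{BKL20} R. Boltje, R. Kessar, M. Linckelmann, On Picard groups of blocks of finite groups. \emph{J. Algebra} 558 (2020), 70--101.
\bibitem[Br68]{Br68} R. Brauer, On blocks and sections in finite groups II. \emph{Amer. J. Math.} 90 (1968), 895--925.
\bibitem[BP80]{BP80} M. Brou\'e, L. Puig, A Frobenius theorem for blocks. \emph{Invent. Math.} 56 (1980), 117--128.
\bibitem[Da73]{Da73} E.~C. Dade, Block extensions. \emph{Illinois J. Math.} 17 (1973), 198--272.
\bibitem[EKKS14]{EKKS14} C.~W. Eaton, R. Kessar, B. K\"ulshammer, B. Sambale, 2-blocks with abelian defect groups. \emph{Adv. Math.} 254 (2014), 706--735.
\bibitem[FS23]{FS23} Z. Feng, B. Sp\"ath, Unitriangular basic sets, Brauer characters and coprime actions. \emph{Represent. Theory} 27 (2023), 115--148.
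\bibitem[Gl83]{Gl83} D. Gluck, Trivial set-stabilizers in finite permutation groups. \emph{Canad. J. Math.} 35 (1983), 59--67.
\bibitem[Ha81]{Ha81} K. Harada, A conjecture and a theorem on blocks of modular representation. \emph{J. Algebra} 70 (1981), 350--355.
\bibitem[Ik94]{Ik94} K. Ikeda, Basic sets and degree equations for blocks of finite groups. \emph{RIMS K\^oky\^uroku} 877 (1994).
\bibitem[KM13]{KM13} R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture. \emph{Ann. of Math.} 178 (2013), 321--384.
\bibitem[KO81]{KO81} M. Kiyota, T. Okuyama, A note on a conjecture of K.~Harada. \emph{Proc. Japan Acad. Ser. A} 57 (1981), 128--129.
\bibitem[La81]{La81} P. Landrock, On the number of irreducible characters in a 2-block. \emph{J. Algebra} 68 (1981), 426--442.
\bibitem[Li94]{Li94} M. Linckelmann, The source algebras of blocks with a Klein four defect group. \emph{J. Algebra} 167 (1994), 821--854.
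\bibitem[MNS18]{MNS18} G. Malle, G. Navarro, B. Sp\"ath, On blocks with one modular character. \emph{Forum Math.} 30 (2018), 57--73; arXiv:1509.08268.
\bibitem[Mu13]{Mu13} M. Murai, On blocks of normal subgroups of finite groups. \emph{Osaka J. Math.} 50 (2013), 1007--1020.
\bibitem[Na98]{Na98} G. Navarro, \emph{Characters and blocks of finite groups}. Cambridge University Press, 1998.
\bibitem[SS70]{SS70} T.~A. Springer, R. Steinberg, Conjugacy classes. In: \emph{Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.
\bibitem[Wa66]{Wa66} H.~N. Ward, On Ree's series of simple groups. \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.
\end{thebibliography}

\end{document}
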